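\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[White noise limit by integration by parts]
{A short proof of the white noise limit for the focusing $\Phi^4$-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

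\subjclass[2020]{60F05, 60H30, 35Q55}
\keywords{Gibbs measure; white noise; Stein's method; integration by parts;
nonlinear Schr\"odinger equation}

\begin{abstract}
Seong and Sosoe proved that, on a large circle, the focusing $\Phi^4$-measure
has white noise fluctuations around the soliton manifold. We give a short,
self-contained proof of their theorem. One integration by parts, along a vector
field that preserves the mass, shows that the Euler--Lagrange expression of the
field is asymptotically Gaussian. Translation invariance then allows us to
discard its cubic term. No expansion around the soliton is needed, and no
concentration theorem is quoted. The proof also identifies the variance of the
white noise as $16/D^2$, where $D$ is the mass density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Features of the proof}

This paper concerns the focusing $\Phi^4$-measure on the circle
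$\T_L=\R/2L\Z$ for large $L$. Given $D>0$ and $m\ge0$, it is the probability
measure on fields $\phi:\T_L\to\C$ written formally as
\begin{equation}\label{Gibbs}
d\rho_L(\phi)=Z_L^{-1}e^{-H_L(\phi)-mM_L(\phi)}\,
\mathbf 1_{\{M_L(\phi)\le LD\}}\prod_{x\in\T_L}d\phi(x),
\end{equation}
where
\[
H_L(\phi)=\frac12\int_{\T_L}|\phi'|^2\,dx-\frac14\int_{\T_L}|\phi|^4\,dx,
\qquad M_L(\phi)=\int_{\T_L}|\phi|^2\,dx .
\]
It was introduced by Lebowitz, Rose and Speer \cite{LRS}, and Bourgain
\cite{Bo} proved its invariance under the cubic Schr\"odinger flow. Rider
\cite{R1} showed that a typical sample has one peak, of height about $L$ and
width about $1/L$, and that $\rho_L\to\delta_0$. He predicted white noise at
the next order. This was proved by Seong and Sosoe \cite{SS}.

The argument of \cite{SS} starts from the concentration of $\rho_L$ near the
soliton manifold. It then uses normal coordinates around that manifold,
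spectral and Green's function estimates for the linearized operators, and the
analysis of a Gaussian measure conditioned on a rare nonlinear event. We give a
different proof, with the following features.

\begin{itemize}
\item[(i)] None of these ingredients is used. The only information on $\rho_L$
that we need beforehand is a law of large numbers for a few scalar quantities,
which we obtain from Jensen's inequality.

\item[(ii)] The sharp cutoff in \eqref{Gibbs} causes no error term, because we
differentiate only in directions that leave the mass unchanged.

\item[(iii)] One identity gives both the Gaussian limit and tightness.
\end{itemize}

Apart from textbook facts, we quote two results: the Borell--TIS inequality and
a compact embedding between weighted Sobolev spaces.

\subsection{Main result}

All spaces of complex functions are regarded as real vector spaces, with
$\jb{f,g}=\Re\int f\bar g$. For $m>0$, \eqref{Gibbs} means the measure with
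density proportional to
$\exp(\frac14\int|\phi|^4)\mathbf 1_{\{M_L\le LD\}}$ with respect to the
centered Gaussian measure of covariance $(-\partial_x^2+2m)^{-1}$. An
equivalent formula, which also covers $m=0$, is \eqref{law} below. The theorem
in \cite{SS} is stated for $m=1$.

The ground state of mass $D$ on the line is
\[
Q(x)=\sqrt{2\Lambda}\,\sech(\sqrt\Lambda\,x),\qquad \Lambda=\frac{D^2}{16}.
\]
It solves $Q''+Q^3=\Lambda Q$. Fix an even smooth $\eta:\R\to[0,1]$ that equals
$1$ on $[-\frac18,\frac18]$ and vanishes outside $[-\frac14,\frac14]$. The
soliton manifold is
\[
\M_L=\big\{e^{i\theta}\eta(\cdot-x_0)\,LQ(L(\cdot-x_0)):
\theta\in[0,2\pi],\ x_0\in\T_L\big\}.
\]
In \cite{SS}, $\pi_L(\phi)$ is the projection of $\phi$ onto $\M_L$ if $\phi$
lies within $L^2$-distance $\delta L^{1/2}$ of $\M_L$, where $\delta$ is a
small constant, and $\pi_L(\phi)=0$ otherwise. We allow any measurable map
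$\pi_L$ with values in $\M_L\cup\{0\}$ such that, for some fixed
$\delta<\sqrt D$,
\begin{equation}\label{proj}
\|\phi-\pi_L(\phi)\|_{L^2(\T_L)}\le\delta L^{1/2}
\qquad\text{whenever }\pi_L(\phi)\ne0 .
\end{equation}
Functions on $\T_L$ are identified with periodic functions on $\R$. The
weighted Sobolev spaces $H^s_\mu(\R)$ are the ones used in \cite{SS}; see
Subsection \ref{SUB:Sob}.

\begin{theorem}\label{THM}
Fix $D>0$, $m\ge0$, $\mu>0$ and $s<-\frac12$. For every bounded continuous
$F:H^s_\mu(\R)\to\R$,
\[
\lim_{L\to\infty}\int F\big(L(\phi-\pi_L(\phi))\big)\,\rho_L(d\phi)
=\int F\,d\nu_\Lambda .
\]
Here $\nu_\Lambda$ is the law of complex white noise with formal density
$\exp(-\frac\Lambda2\int_\R|\phi|^2dx)$, that is,
\[
\int e^{i\jb{\phi,g}}\,\nu_\Lambda(d\phi)
=\exp\Big(-\frac{1}{2\Lambda}\|g\|_{L^2(\R)}^2\Big).
\]
The field $L\phi$ has the same limit in law.
\end{theorem}

\begin{remark}\label{REM:var}
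Theorem \ref{THM} is \cite[Theorem 1.1]{SS}, with one correction of
normalization. The limit is printed there as $\nu_1$ for every $D$. However,
the covariance which is rescaled in \cite[Subsection 6.1]{SS} is
$(-\partial_x^2+\Lambda)^{-1}$, whose large scale limit is $\Lambda^{-1}$ times
the identity, and the factor $\Lambda^{-1}$ is not carried through. The printed
statement holds verbatim when $D=4$. For other $D$, one must either replace
$\nu_1$ by $\nu_\Lambda$ or replace the prefactor $L$ by $DL/4$.
\end{remark}

\subsection{Related results}

\begin{remark}
Tolomeo and Weber \cite{TW} refined Rider's concentration theorem. They also
found a phase transition when the quartic term is multiplied by a coupling
constant of order $1/L$. The limits in that critical regime were recently
identified by Forlano, Oh, Okamoto and Tolomeo \cite{FOOT} on large scales, and
by Forlano, H\"ofer and Tolomeo \cite{FHT} on small scales, by variational
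methods. There the Gaussian background carries a positive fraction of the mass,
which is not the case for \eqref{Gibbs}. We make no claim about the critical
regime.
\end{remark}

\begin{remark}
For a lattice version of the model with large $D$, white noise fluctuations
were obtained by Rider \cite{R2}. Krishnan and Ray \cite{KR} described the
local limits of a lattice model in dimensions $d\ge3$ by comparing it with the
spherical model.
\end{remark}

\subsection{Structure of the proof}

We write $\phi(x)=\kappa\psi(\kappa x)$ with $\kappa=DL/4$. The field $\psi$
then has inverse temperature $\beta=\kappa^3$ and mass at most $4$, and the
corresponding ground state has Lagrange multiplier $1$. Let $u$ be the low
frequency part of $\psi$. There are three steps.

\medskip\noindent
\textbf{Step 1 (Proposition \ref{PROP:LLN}):}
We attach to each configuration an empirical Lagrange multiplier
$\lambda\approx\frac14(\|u\|_{L^4}^4-\|u'\|_{L^2}^2)$. Since $u$ has only
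$o(\beta/\log\beta)$ degrees of freedom, its mean energy is almost minimal. The
sharp Gagliardo--Nirenberg inequality then forces $\lambda\to1$.

\medskip\noindent
\textbf{Step 2 (Proposition \ref{PROP:W}):}
Given a test function $h$, we integrate by parts along
\[
X=\tfrac14\big(\|u\|_{L^2}^2\,h-\jb{\psi,h}\,u\big).
\]
This vector field moves $\psi$ in the direction $h$ and takes the required mass
from $u$. The resulting logarithmic derivative, or score, is $\beta\jb{S,h}$,
where $S\approx-\psi''+\lambda\psi-|\psi|^2\psi$. The derivative of $\jb{S,h}$
along $X$ is almost deterministic, so Stein's argument shows that $\jb{S,h}$ is
almost Gaussian. In the original variables, this says that
$(1-\partial^2)^{-1}S$ converges to white noise.

\medskip\noindent
\textbf{Step 3 (Proposition \ref{PROP:err}):}
It remains to discard the cubic term in $S$ and the projection $\pi_L(\phi)$.
By translation invariance, a unit interval of $\T_L$ carries on average a
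fraction $1/2L$ of any integral of the field. This is enough to make both terms
tend to zero in probability.

\subsection{Comments on the literature}

The individual tools are known. Step 2 is an instance of Stein's method
\cite{St}, in the characteristic function form of Tikhomirov \cite{Ti}. The
principle that a divergence is almost Gaussian if its derivative along the same
vector field is almost constant underlies the work of Chatterjee \cite{Ch} and
of Nourdin and Peccati \cite{NP}. Writing a linear statistic as an exact
divergence plus a negligible remainder is a familiar device for
$\beta$-ensembles; see Johansson \cite{Jo}, Lambert, Ledoux and Webb
\cite{LLW}, and Angst, Herry, Malicet and Poly \cite{AHMP}. The use of a
Lagrange multiplier as an observable is in the spirit of Rugh's formula for the
microcanonical temperature \cite{Ru}. Integration by parts identities for
focusing Gibbs measures, in the form of local KMS conditions, were studied by
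Ammari, Rout and Sohinger \cite{ARS}.

In Step 1, the splitting of frequencies goes back to Bourgain \cite{Bo}, and
the sharp inequality is due to Sz.-Nagy \cite{Na}. Lemma \ref{LEM:Z} is one
half of the free energy asymptotics in \cite{R1,TW}. Those two papers also use
translation invariance to keep the soliton away from the origin. Our
contribution is the choice of $X$, and the observation that it reduces the
central limit theorem to the first moment estimates of Step 1.

\section{Notations and preliminary lemmas}

\subsection{Notations and rescaling}

Throughout, $L$ is large and all limits are taken as $L\to\infty$. Constants
implicit in $\les$, $\asymp$ and $O(\cdot)$ may depend on the fixed parameters,
but not on $L$ or on the field. We write $\jb x=(1+x^2)^{1/2}$, and
$\|\cdot\|_p$ for the $L^p$ norm over one period. Set
\[
\kappa=\sqrt\Lambda\,L=\frac{DL}4,\qquad \beta=\kappa^3,\qquad
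\ell=\kappa L\asymp\kappa^2,\qquad K=\kappa^{1/2}.
\]
Let $\phi$ have law $\rho_L$, with expectation $\E$, and define $\psi$ on
$\T_\ell$ by $\phi(x)=\kappa\psi(\kappa x)$. Then
$H_L(\phi)=\beta H_\ell(\psi)$ and $M_L(\phi)=\kappa\|\psi\|_2^2$, so that the
cutoff becomes $\|\psi\|_2\le2$.

For $\xi\in\frac\pi\ell\Z$, let $e_\xi(y)=(2\ell)^{-1/2}e^{i\xi y}$. Let $P$ be
the orthogonal projection onto the frequencies $|\xi|\le K$. Its range has real
dimension $n\asymp\ell K\asymp\kappa^{5/2}$, and hence $n\log\beta=o(\beta)$.
We put
\[
u=P\psi,\qquad v=\psi-u,\qquad J=|\psi|^2\psi .
\]
Let $\gamma$ be the law of the continuous random function
\begin{equation}\label{series}
\beta^{-1/2}\sum_{|\xi|>K}|\xi|^{-1}\zeta_\xi\,e_\xi ,
\end{equation}
where the real and imaginary parts of the $\zeta_\xi$ are independent standard
Gaussians. With $du$ denoting Lebesgue measure on the range of $P$, the law of
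$\psi=u+v$ is
\begin{equation}\label{law}
Z^{-1}\exp\Big(-\frac\beta2\|u'\|_2^2+\frac\beta4\|\psi\|_4^4
-m\kappa\|\psi\|_2^2\Big)\mathbf 1_{\{\|\psi\|_2\le2\}}\,du\,\gamma(dv).
\end{equation}
This law is invariant under translations. Consequently, if $f\ge0$ is a
function on $\T_\ell$ obtained from $\psi$ by a rule that commutes with
translations, then
\begin{equation}\label{stat}
\E f(y)=\frac1{2\ell}\,\E\|f\|_1\qquad\text{for every }y .
\end{equation}

\subsection{Weighted Sobolev spaces}\label{SUB:Sob}

Following \cite{MW,SS}, let $\varphi_k$, $k\ge0$, be the Littlewood--Paley
kernels of a dyadic partition of unity of Gevrey order $\theta_0>1$. Each
$\varphi_k$ is a Schwartz function whose Fourier transform is bounded by $1$
and supported in $\{|\xi|\les2^k\}$, and
$\varphi_k=2^{k-1}\varphi_1(2^{k-1}\cdot)$ for $k\ge1$. Fix
$0<\alpha<1/\theta_0$ and let $w_\mu(x)=e^{-\mu\jb x^\alpha}$. The separable
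Hilbert space $H^s_\mu=H^s_\mu(\R)$ is the completion of $C_c^\infty(\R)$ for
the norm
\[
\|f\|_{H^s_\mu}^2=\sum_{k\ge0}2^{2sk}\int_\R|\varphi_k*f|^2\,w_\mu\,dx .
\]
If $s'>s$ and $0<\mu'<\mu$, the embedding $H^{s'}_{\mu'}\subset H^s_\mu$ is
compact \cite[Section 3]{MW}.

We write $G_\kappa=(1-\kappa^{-2}\partial^2)^{-1}$. This operator is the
convolution on $\R$ with the probability density
$\frac\kappa2e^{-\kappa|x|}$.

\begin{lemma}\label{LEM:Sob}
Let $s<-\frac12$ and $\mu>0$. Then, uniformly in $\kappa\ge1$,
\[
\|f\|_{H^s_\mu}\les\int_\R\jb y^{-2}|f(y)|\,dy,
\qquad \|G_\kappa f\|_{H^s_\mu}\les\|f\|_{H^s_\mu}.
\]
\end{lemma}

\begin{proof}
Since $w_\mu(x)\les\jb x^{-4}\les\jb y^{-4}\jb{x-y}^4$, we have
\[
\sum_{k\ge0}2^{2sk}\int_\R|\varphi_k(x-y)|^2w_\mu(x)\,dx
\les\jb y^{-4}\sum_{k\ge0}2^{(2s+1)k}\les\jb y^{-4}.
\]
The first bound follows by Minkowski's inequality. Since
$w_\mu(x+y)\le e^{\mu|y|^\alpha}w_\mu(x)$, translation by $y$ has norm at most
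$e^{\mu|y|^\alpha/2}$ on $H^s_\mu$. The norm of $G_\kappa$ is therefore at most
$\frac12\int_\R e^{-|y|+\mu|y|^\alpha/2}\,dy<\infty$.
\end{proof}

\subsection{The sharp Gagliardo--Nirenberg inequality}

The next lemma is a periodic version of Sz.-Nagy's inequality \cite{Na}, proved
by his method.

\begin{lemma}\label{LEM:GN}
For $f\in C^1(\T_\ell;\C)$,
\[
\|f\|_4^4\le\frac1{\sqrt3}\|f\|_2^3\|f'\|_2+\frac1{2\ell}\|f\|_2^4 .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. Let $p_+$ and $p_-$ be the maximum and
the minimum of $|f|^2$, and let $d=p_+-p_-$. The function
$(p_+-|f|^2)^{3/2}$ takes the values $0$ and $d^{3/2}$, so its total variation
on the circle is at least $2d^{3/2}$. Thus
\[
2d^{3/2}\le3\int_{\T_\ell}(p_+-|f|^2)^{1/2}|f||f'|\,dy
\le3\big(p_+\|f\|_2^2-\|f\|_4^4\big)^{1/2}\|f'\|_2 ,
\]
which we rewrite as
\[
\|f\|_4^4\le p_-\|f\|_2^2+\Big(d\|f\|_2^2-\frac{4d^3}{9\|f'\|_2^2}\Big).
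\]
Now $p_-\le\|f\|_2^2/2\ell$, and the maximum of the bracket over $d\ge0$ is
$\|f\|_2^3\|f'\|_2/\sqrt3$.
\end{proof}

\section{Convergence of the empirical Lagrange multiplier}

This section treats the two random scalars
\begin{equation}\label{blambda}
b=\frac14\|u\|_2^2\in[0,1],\qquad
\lambda=\frac14\Big(\jb{J,u}-\|u'\|_2^2+\frac n\beta\Big),
\end{equation}
which will be produced by the integration by parts in Section \ref{SEC:W}.

\begin{proposition}\label{PROP:LLN}
We have
\[
\E\|u'\|_2^2\les1,\qquad \E\|v\|_4^4\to0,\qquad
\E|b-1|+\E|\lambda-1|\to0 .
\]
\end{proposition}

We first estimate the Gaussian measure $\gamma$ and the constant $Z$ in
\eqref{law}.

\begin{lemma}\label{LEM:Gauss}
We have $\gamma(\|v\|_2\le K^{-1})\ge\frac12$ and
$\int\exp\big(4\beta K^{1/2}\|v\|_\infty^2\big)\,\gamma(dv)\le e^{o(\beta)}$.
\end{lemma}

\begin{proof}
Under $\gamma$, each variable $\Re(e^{i\theta}v(y))$ has variance
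$\tau^2=(2\ell\beta)^{-1}\sum_{|\xi|>K}\xi^{-2}\les(\beta K)^{-1}$. Hence
$\int\|v\|_2^2\,d\gamma=4\ell\tau^2\les\kappa^{-3/2}=o(K^{-2})$, which gives
the first claim.

Let $\bar v=\int\|v\|_\infty\,d\gamma$. By Jensen's inequality, adding the
independent centered modes $0<|\xi|\le K$ to \eqref{series} can only increase
this mean. The completed series is $(\ell/\beta)^{1/2}\mathcal B(\cdot/\ell)$,
where $\mathcal B$ is the complex Brownian loop on $\T_1$ with zero average.
Thus $\bar v^2\les\ell/\beta$.

The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that the supremum of
an almost surely bounded centered Gaussian process with variances at most
$\tau^2$ exceeds its mean by more than $r>0$ with probability at most
$e^{-r^2/2\tau^2}$. Applied to $\Re(e^{i\theta}v(y))$, it shows that
$U=(\|v\|_\infty-\bar v)_+$ satisfies $\int e^{U^2/4\tau^2}d\gamma\le2$. Since
$\|v\|_\infty^2\le2\bar v^2+2U^2$ and $\beta K^{1/2}\tau^2\to0$, the integral
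in the statement is at most $2\exp(8\beta K^{1/2}\bar v^2)$. The exponent is
$O(K^{1/2}\ell)=o(\beta)$.
\end{proof}

\begin{lemma}\label{LEM:Z}
We have $\log Z\ge\frac23\beta-o(\beta)$.
\end{lemma}

\begin{proof}
Let $q$ be the restriction of $\sqrt2\sech$ to $[-\ell,\ell]$. It is even, so
it belongs to $H^1(\T_\ell)$, and
\[
\|q\|_2\le2,\qquad\|q'\|_2^2\le\tfrac43,\qquad\|q\|_4^4\to\tfrac{16}3,
\qquad\|q-Pq\|_2\le K^{-1}\|q'\|_2 .
\]
Restrict the integral defining $Z$ to $\|v\|_2\le K^{-1}$ and
$u=(1-K^{-1})Pq+z$, where $z$ ranges over the cube $[0,\beta^{-1}]^n$ in
orthonormal coordinates. This set has measure at least
$\frac12\beta^{-n}=e^{-o(\beta)}$. On it, $\|z\|_2\le\sqrt n/\beta\le K^{-2}$,
and so
\[
\|\psi\|_2\le2,\qquad\|u'\|_2\le\|q'\|_2+K^{-1},\qquad\|\psi-q\|_2\les K^{-1}.
\]
By convexity,
$\|\psi\|_4^4\ge\|q\|_4^4+4\jb{q^3,\psi-q}=\frac{16}3-o(1)$. The exponent in
\eqref{law} is therefore at least $\beta(-\frac23+\frac43-o(1))$.
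\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:LLN}]
Write $t=\|u'\|_2$ and $t_*=2/\sqrt3$. By Lemma \ref{LEM:GN},
\begin{equation}\label{deficit}
\Delta:=t_*t\,b^{3/2}+\tfrac2\ell-\tfrac14\|u\|_4^4\ge0 .
\end{equation}
In particular, $\|u\|_4^4\les1+t$. Since
$\|\psi\|_4^4\le8\|u\|_4^4+8\|v\|_4^4$, it follows that
\begin{equation}\label{coercive}
\mathcal E:=\tfrac12t^2-\tfrac14\|\psi\|_4^4+K^{1/2}\|v\|_4^4
\ge\tfrac14t^2+(K^{1/2}-2)\|v\|_4^4-O(1).
\end{equation}
On $\{\|\psi\|_2\le2\}$ we have $\|v\|_4^4\le4\|v\|_\infty^2$, and $u$ lies in
a ball of volume at most $4^n$. Hence \eqref{law} and Lemma \ref{LEM:Gauss}
give
\[
Z\,\E e^{\beta\mathcal E}
\le4^n\int\exp\big(4\beta K^{1/2}\|v\|_\infty^2\big)\,\gamma(dv)
\le e^{o(\beta)} .
\]
(As $\mathcal E$ is bounded below, this computation also confirms that
$Z<\infty$.) By Jensen's inequality and Lemma \ref{LEM:Z},
\begin{equation}\label{Jensen}
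\E\,\mathcal E\le-\tfrac23+o(1).
\end{equation}
Comparing with \eqref{coercive}, we obtain $\E t^2\les1$ and
$\E\|v\|_4^4\les K^{-1/2}$. These are the first two claims. By H\"older's
inequality, they imply
\begin{equation}\label{quartic}
\E\big|\|\psi\|_4^4-\|u\|_4^4\big|+\E\big|\jb{J,u}-\|u\|_4^4\big|
\les\E\big[\|v\|_4(\|u\|_4+\|v\|_4)^3\big]\to0 .
\end{equation}

Now consider the identity
\[
\tfrac12t^2-\tfrac14\|u\|_4^4+\tfrac23+\tfrac2\ell
=\tfrac12(t-t_*)^2+t_*t\,(1-b^{3/2})+\Delta .
\]
By \eqref{Jensen} and \eqref{quartic}, the mean of the left side is at most
$o(1)$. The three terms on the right are nonnegative, so each tends to zero in
mean. The first gives $t\to t_*$ in mean square. The second then gives $b\to1$
in mean, because $t_*(1-b)\le|t-t_*|+t(1-b^{3/2})$. With the third,
\eqref{deficit} gives $\|u\|_4^4\to4t_*^2$ in mean. By \eqref{quartic} and
$n=o(\beta)$, we conclude that $\lambda\to\frac14(4t_*^2-t_*^2)=1$ in mean.
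\end{proof}

\section{White noise limit of the score}\label{SEC:W}

Define a random distribution $S$ on $\T_\ell$ and a random continuous function
$W_L$ on $\T_L$ by
\begin{equation}\label{SW}
S=-b(\psi''+J)+\lambda\psi-\frac u{4\beta},\qquad
W_L(x)=\kappa^2\big((1-\partial^2)^{-1}S\big)(\kappa x).
\end{equation}

\begin{proposition}\label{PROP:W}
For $s<-\frac12$ and $\mu>0$, the law of $W_L$ on $H^s_\mu$ converges weakly to
$\nu_1$.
\end{proposition}

The proof is given in Subsection \ref{SUB:pfW}, after two lemmas. We write
$\partial_z$ for the derivative of a functional of $\psi$ in the direction $z$.
If $z$ itself depends on $\psi$, it is held fixed during the differentiation.
Given a trigonometric polynomial $h$ on $\T_\ell$, put
\[
a=\tfrac14\jb{\psi,h},\qquad X=bh-au,\qquad
Y=\beta^{1/2}\jb{S,h},\qquad\Gamma=\partial_X\jb{S,h}.
\]

\subsection{Integration by parts}

Choose $K'\ge K$ so that $h$ belongs to the space $V$ of trigonometric
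polynomials with frequencies $|\xi|\le K'$. Write $\psi=\psi_1+\psi_2$ with
$\psi_1\in V$ and $\psi_2\perp V$.

\begin{lemma}\label{LEM:IBP}
For every $f\in C^1(\R;\C)$, almost surely,
\[
\E\big[Yf(Y)\,\big|\,\psi_2\big]=\E\big[\Gamma f'(Y)\,\big|\,\psi_2\big],
\]
where both sides denote integrals against the conditional law of $\psi_1$.
\end{lemma}

\begin{proof}
Given $\psi_2$, the vector $\psi_1$ lies in the ball
$\{\|\psi_1\|_2^2\le4-\|\psi_2\|_2^2\}$ of the finite dimensional space $V$. It
has there a smooth density $p$ proportional to
\[
\exp\Big(-\frac\beta2\|\psi_1'\|_2^2+\frac\beta4\|\psi\|_4^4
-m\kappa\|\psi\|_2^2\Big).
\]
The vector field $X$ takes values in $V$, and $X$, $Y$, $\Gamma$ are
polynomials in $\psi_1$. Moreover,
\[
\jb{X,\psi_1}=\jb{X,\psi}=b\cdot4a-a\cdot4b=0 .
\]
Thus $X$ is tangent to the boundary of the ball, and
$\partial_X\|\psi\|_2^2=0$. Since $u=P\psi_1$ and $P$ has trace $n$,
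\begin{align*}
\dv X&=\partial_hb-\partial_ua-na=\tfrac14\jb{u,h}-na,\\
\partial_X\log p&=\beta b\jb{\psi''+J,h}-\beta a\big(\jb{J,u}-\|u'\|_2^2\big).
\end{align*}
By \eqref{blambda} and \eqref{SW}, the sum of these two expressions is
$-\beta\jb{S,h}=-\beta^{1/2}Y$. Therefore
\[
\dv\big(f(Y)\,p\,X\big)=\beta^{1/2}\big(\Gamma f'(Y)-Yf(Y)\big)\,p .
\]
The integral of the left side over the ball vanishes by the divergence theorem.
\end{proof}

\subsection{The derivative of the score}

\begin{lemma}\label{LEM:Gamma}
There are numbers $\eps_L\to0$, independent of $h$, with the following
property. If $\|(1-\partial^2)h\|_2=1$ and $\sigma^2=\|h\|_2^2+\|h'\|_2^2$,
then
\[
\E|\Gamma-\sigma^2|\les\eps_L+\ell^{-1/2}\|h\|_1 ,
\]
with a constant independent of $h$.
\end{lemma}

\begin{proof}
For a trigonometric polynomial $z$, the product rule gives
\begin{equation}\label{deriv}
\begin{split}
\partial_z\jb{S,h}
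&=\jb{z,\lambda h-bh''}-b\jb{\partial_zJ,h}-\tfrac1{4\beta}\jb{Pz,h}\\
&\quad-\tfrac12\jb{u,z}\big(\jb{\psi,h''}+\jb{J,h}\big)
+\jb{\psi,h}\,\partial_z\lambda ,
\end{split}
\end{equation}
where
\[
|\partial_zJ|\le3|\psi|^2|z|,\qquad
4\,\partial_z\lambda=\jb{\partial_zJ,u}+\jb{J,Pz}-2\jb{u',z'} .
\]
Let $B=1+\|u'\|_2^2+\|v\|_4^4$, so that $\E B\les1$ by Proposition
\ref{PROP:LLN}. The $L^2$ norms of $h,h',h'',u,\psi$ are at most $2$. By Lemma
\ref{LEM:GN}, the $L^4$ norms of $h,Ph,u$, and hence of $\psi$, are
$O(B^{1/4})$. For $z\in\{h,u\}$, H\"older's inequality now gives
\[
|\lambda|+|\partial_z\lambda|+|\jb{\partial_zJ,h}|+|\jb{J,h}|\les B .
\]
We insert these bounds in \eqref{deriv}. For $z=u$ we get
$|\partial_u\jb{S,h}|\les B$. For $z=h$, the first term is
$\lambda\|h\|_2^2+b\|h'\|_2^2$, and the terms in the second line carry the
factors $\jb{u,h}$ and $\jb{\psi,h}$. Since
$\Gamma=b\,\partial_h\jb{S,h}-\frac14\jb{\psi,h}\,\partial_u\jb{S,h}$, we
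obtain
\[
|\Gamma-\sigma^2|\les|b-1|+|\lambda-1|+\beta^{-1}
+\int_{\T_\ell}|\psi|^2|h|^2\,dy
+\int_{\T_\ell}B\,(|u|+|\psi|)\,|h|\,dy .
\]
The scalar $B$ is translation invariant, and
$\|u\|_1+\|\psi\|_1\les\ell^{1/2}$ by the Cauchy--Schwarz inequality. Hence
\eqref{stat} gives
\[
\E|\psi(y)|^2\les\ell^{-1},\qquad
\E\big[B\,(|u(y)|+|\psi(y)|)\big]\les\ell^{-1/2}.
\]
The lemma follows with $\eps_L=\E|b-1|+\E|\lambda-1|+\beta^{-1}+\ell^{-1}$,
which tends to zero by Proposition \ref{PROP:LLN}.
\end{proof}

\subsection{Proof of the white noise limit}\label{SUB:pfW}

\begin{proof}[Proof of Proposition \ref{PROP:W}]
Let $g$ be a trigonometric polynomial on $\T_L$ with $\|g\|_2=1$, and take
\[
h=(1-\partial^2)^{-1}\big[\kappa^{-1/2}g(\cdot/\kappa)\big].
\]
A change of variables gives $\|(1-\partial^2)h\|_2=1$ and
\[
Y=\jb{W_L,g},\qquad\sigma^2=\jb{g,G_\kappa g}\le1,\qquad
\ell^{-1/2}\|h\|_1\le L^{-1/2}\|g\|_1\le\sqrt2 ,
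\]
with pairings taken on $\T_L$. By Lemma \ref{LEM:Gamma}, $\E|\Gamma|\les1$.
Lemma \ref{LEM:IBP} with $f(y)=y$ then yields $\E Y^2=\E\Gamma\les1$. With
$f(y)=e^{ity}$, it shows that $\chi(t)=\E e^{itY}$ satisfies
\[
\chi'(t)+\sigma^2t\,\chi(t)=-t\,\E\big[(\Gamma-\sigma^2)e^{itY}\big].
\]
Multiplying by $e^{\sigma^2t^2/2}$ and integrating over $[0,1]$, we find
$|\chi(1)-e^{-\sigma^2/2}|\le\E|\Gamma-\sigma^2|$. If $g$ is multiplied by a
real number $c$, then $Y$ is multiplied by $c$, while $\Gamma$ and $\sigma^2$
are multiplied by $c^2$. The same argument thus gives, without the
normalization of $g$,
\begin{align}
\E\jb{W_L,g}^2&\les\|g\|_2^2,\label{second}\\
\big|\E e^{i\jb{W_L,g}}-e^{-\frac12\jb{g,G_\kappa g}}\big|
&\les\eps_L\|g\|_2^2+L^{-1/2}\|g\|_1\|g\|_2 .\label{char}
\end{align}
Since $W_L\in L^2(\T_L)$ almost surely, both bounds extend to all
$g\in L^2(\T_L)$, by Fatou's lemma and bounded convergence respectively.

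Now let $g$ be a Schwartz function on $\R$. Pairing $W_L$ with $g$ on $\R$ is
the same as pairing it with $g_L=\sum_{j\in\Z}g(\cdot+2Lj)$ on $\T_L$. We have
$\|g_L\|_1\le\|g\|_{L^1(\R)}$ and, with
$\widehat g(\xi)=\int_\R g(x)e^{-i\xi x}dx$,
\begin{equation}\label{Riemann}
\|g_L\|_2^2=\frac1{2L}\sum_{\xi\in\frac\pi L\Z}|\widehat g(\xi)|^2,\qquad
\jb{g_L,G_\kappa g_L}
=\frac1{2L}\sum_{\xi\in\frac\pi L\Z}
\frac{|\widehat g(\xi)|^2}{1+\xi^2/\kappa^2}.
\end{equation}
Both sums converge to $\|g\|_{L^2(\R)}^2$. Hence \eqref{char} implies
\begin{equation}\label{fdd}
\E\exp\big(i\jb{W_L,g}_{L^2(\R)}\big)
\to\exp\big(-\tfrac12\|g\|_{L^2(\R)}^2\big).
\end{equation}
Applying \eqref{second} and \eqref{Riemann} to the real and imaginary parts of
$\varphi_k*W_L(x)$, we also get $\E|\varphi_k*W_L(x)|^2\les2^k$, uniformly in
$x$ and $k$. For $s<s'<-\frac12$ and $0<\mu'<\mu$, it follows that
\[
\E\|W_L\|_{H^{s'}_{\mu'}}^2\les\sum_{k\ge0}2^{(2s'+1)k}\les1 .
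\]
By the compact embedding, the laws of $W_L$ are tight on $H^s_\mu$.

The functionals $f\mapsto\jb{\varphi_k*f,g}$, with $k\ge0$ and
$g\in C_c^\infty(\R)$, are continuous on $H^s_\mu$ and separate its points.
Their linear combinations are therefore dense in the dual space. These
combinations are pairings with Schwartz functions, so \eqref{fdd} identifies
every limit point as $\nu_1$.
\end{proof}

\section{Proof of Theorem \ref{THM}}

Let $\Phi_L=\kappa\phi=\kappa^2\psi(\kappa\,\cdot)$. Since
$(1-\partial^2)^{-1}(-\psi'')=\psi-(1-\partial^2)^{-1}\psi$, the definition
\eqref{SW} reads
\begin{equation}\label{decomp}
W_L=b\,\Phi_L+(\lambda-b)\,G_\kappa\Phi_L-G_\kappa r_L,\qquad
r_L(x):=\kappa^2\Big(bJ+\frac u{4\beta}\Big)(\kappa x).
\end{equation}

\subsection{Error estimates}

\begin{proposition}\label{PROP:err}
Let $s<-\frac12$ and $\mu>0$. Then $\|r_L\|_{H^s_\mu}$ and
$\|L\pi_L(\phi)\|_{H^s_\mu}$ tend to zero in probability.
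\end{proposition}

\begin{proof}
The variables $A_j=\int_j^{j+1}|r_L|\,dx$, $j\in\Z$, have the same law. By
Lemma \ref{LEM:Sob} and the subadditivity of $x\mapsto x^{2/3}$,
\[
\E\|r_L\|_{H^s_\mu}^{2/3}\les\sum_{j\in\Z}\jb j^{-4/3}\,\E A_j^{2/3}
\les\E A_0^{2/3}.
\]
(A moment of order less than one ignores the rare event that the peak is near
the origin.) Since $|u|/\beta\le|u|^3+\beta^{-3/2}$,
\[
A_0\les\kappa\|u\|_{L^3(0,\kappa)}^3+\kappa\|v\|_{L^3(0,\kappa)}^3
+\kappa^{-5/2}.
\]
The embedding $H^1(0,\kappa)\subset L^3(0,\kappa)$ has a constant independent
of $\kappa\ge1$. Using \eqref{stat}, Proposition \ref{PROP:LLN} and
$\ell\asymp\kappa^2$, we get
\begin{align*}
\E\big(\kappa\|u\|_{L^3(0,\kappa)}^3\big)^{2/3}
&\les\kappa^{2/3}\cdot\frac\kappa{2\ell}\,
\E\big(\|u\|_2^2+\|u'\|_2^2\big)\les\kappa^{-1/3},\\
\E\big(\kappa\|v\|_{L^3(0,\kappa)}^3\big)
&=\frac{\kappa^2}{2\ell}\,\E\|v\|_3^3
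\les\E\big(\|v\|_2\|v\|_4^2\big)\to0 .
\end{align*}
Hence $\E A_0^{2/3}\to0$, which proves the first claim.

For the second, let $N=\int_\R\jb x^{-3/2}|\phi|^2\,dx$. Translation invariance
gives $\E|\phi(x)|^2\le D/2$, so $\E N\les1$. Suppose that $\pi_L(\phi)\ne0$,
and let $x_0\in[-L,L)$ be its center. Modulo $2L$, the function $\pi_L(\phi)$
is supported in $I=[x_0-\frac14,x_0+\frac14]$. On $I$, its $L^1$ norm is at
most $\|Q\|_{L^1(\R)}$, and its $L^2$ norm is $(\sqrt D-o(1))L^{1/2}$. By
\eqref{proj} and $\delta<\sqrt D$, we have $\int_I|\phi|^2\,dx\gtrsim L$, and
so $\jb{x_0}^{-3/2}\les N/L$. Lemma \ref{LEM:Sob} now gives
\[
\|L\pi_L(\phi)\|_{H^s_\mu}\les L\sum_{j\in\Z}\jb{x_0+2Lj}^{-2}
\les L\jb{x_0}^{-2}\les L^{-1/3}N^{4/3}.
\]
The final bound is trivially valid when $\pi_L(\phi)=0$, and it tends to zero
in probability.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{THM}]
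Write $\|\cdot\|$ for the norm of $H^s_\mu$. The function $\Phi_L$ is
continuous and periodic, so $\|\Phi_L\|<\infty$ by Lemma \ref{LEM:Sob}. By
\eqref{decomp} and the same lemma, there is a constant $C$ such that
\[
\|\Phi_L-W_L\|\le\omega_L\|\Phi_L\|+C\|r_L\|,\qquad
\omega_L:=C\big(|b-1|+|\lambda-1|\big).
\]
On the event $\{\omega_L\le\frac12\}$, the triangle inequality turns this into
\[
\|\Phi_L-W_L\|\le2\omega_L\|W_L\|+2C\|r_L\| .
\]
By Propositions \ref{PROP:LLN} and \ref{PROP:err}, $\omega_L$ and $\|r_L\|$
tend to zero in probability. By Proposition \ref{PROP:W}, $\|W_L\|$ is bounded
in probability. Thus $\|\Phi_L-W_L\|\to0$ in probability, and Proposition
\ref{PROP:W} shows that the law of $\Phi_L$ converges to $\nu_1$. Equivalently,
the law of $L\phi=\Lambda^{-1/2}\Phi_L$ converges to $\nu_\Lambda$. By
Proposition \ref{PROP:err}, subtracting $L\pi_L(\phi)$ does not change the
limit.
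\end{proof}

\end{document}
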